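\documentclass[a4paper, 12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\renewcommand{\theta}{\vartheta}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Gp}{\mathcal{G}(p)}
\newcommand{\Size}[1]{\left\lvert #1 \right\rvert}
\newcommand{\Span}[1]{\left\langle\, #1 \,\right\rangle}

\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\NHol}{NHol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Multiple holomorphs by counting]
      {Multiple Holomorphs of Some $p$-Groups\\
       of Class Two, by Counting}
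\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a group $G$, let $T(G)$ be the quotient by the holomorph $\Hol(G)$
of the normalizer of $\Hol(G)$ in the symmetric group on $G$.
A.~Caranti proved that, for an odd prime $p$, a certain group $\Gp$ of
order $p^{4}$ has $T(\Gp) \cong \AGL(1,p)$, and that no smaller
$p$-group has a non-abelian $T(G)$.

We give a short, self-contained proof. A copy of $\AGL(1,p)$ in
$T(\Gp)$ is given by power maps with a variable exponent. On the other
hand, a normal regular subgroup of $\Hol(\Gp)$ is the normal closure of
one element, for which there are at most $p^{2}$ choices. Lagrange's
theorem does the rest. The same count deals with the non-abelian groups
of order $p^{3}$, and with the free groups of class two and exponent
$p$.
\end{abstract}

\maketitle

\thispagestyle{empty}

\section*{Introduction}

Let $G$ be a finite group, and let $\rho$ be its right regular
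representation in the symmetric group $S(G)$ on the set $G$. Taking
normalizers twice, one obtains the \emph{holomorph} and the
\emph{multiple holomorph}
\begin{equation*}
  \Hol(G) = N_{S(G)}(\rho(G)) = \Aut(G) \rho(G),
  \qquad
  \NHol(G) = N_{S(G)}(\Hol(G)).
\end{equation*}
The study of the quotient
\begin{equation*}
  T(G) = \NHol(G) / \Hol(G)
\end{equation*}
goes back to G.A.~Miller~\cite{Miller}. This group permutes regularly
the copies of $G$ that are regular and normal in $\Hol(G)$.

The first families to be examined all gave $2$-groups: see
Miller~\cite{Miller} and W.H.~Mills~\cite{Mills} for abelian groups,
and T.~Kohl~\cite{Kohl} for dihedral and quaternion groups.
A.~Caranti~\cite{Car18} then showed that groups of odd prime power
order behave differently. His main example is
\begin{equation*}
  \Gp = \Span{ x, y : x^{p^{2}} = y^{p^{2}} = 1,\ [x, y] = x^{p} },
\end{equation*}
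for $p$ an odd prime. He proved that $T(\Gp) \cong \AGL(1, p)$, so that
this group is neither abelian nor a $2$-group, and is not generated by
involutions for $p > 3$. He also showed that $p^{4}$ is the least order
of a $p$-group $G$ with $T(G)$ non-abelian.

The proof in~\cite{Car18} starts from the description, due to Caranti
and F.~Dalla Volta~\cite{CDV}, of the normal regular subgroups of
$\Hol(G)$ by equivariant anti-homomorphisms $G \to \Aut(G)$. These are
translated into bilinear maps, and the bilinear maps are classified.
One then decides which of the resulting subgroups are isomorphic to
$G$, constructs the isomorphisms, and composes them modulo $\Aut(G)$.
C.~Tsang~\cite{Tsang} computed $\Size{T(G)}$ for a large family of
split metacyclic $p$-groups, including $\Gp$, again by classifying the
anti-homomorphisms and the isomorphism types of the subgroups. The
bilinear method has been developed further, for groups with
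$G' = Z(G)$, in~\cite{CT-large, CT-small, Car26}.

In this paper we prove Caranti's theorem without classifying the
regular subgroups, and without determining the isomorphism type of any
of them. The group $\Gp$ has a homomorphism $\ell$ onto $\F_{p}$ which
is invariant under automorphisms, and the permutations
\begin{equation*}
  g \mapsto g^{d (1 + p k \ell(g))}
\end{equation*}
yield a copy of $\AGL(1, p)$ in $T(\Gp)$, their group law being read
off the exponents. Since $2 p (p - 1) > p^{2}$, it is then enough to
have the rough bound $\Size{T(\Gp)} \le p^{2}$, and this comes from
looking at a single element of a regular subgroup.

Section~\ref{sec:prelim} contains the counting lemma behind this bound.
Its closest antecedent is in~\cite[Section~2]{Tsang}, where the value
of an anti-homomorphism at a generator $y$ is restricted by an
automorphism fixing $y$, and the value at $x$ is expressed in terms of
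it by an automorphism taking $y$ to $x y$.

In Section~\ref{sec:maps} we verify that two kinds of permutations lie
in $\NHol(G)$. The power maps are from~\cite[Section~3]{Car18}. The
quadratic maps are those of Caranti and
Tsang~\cite[Proposition~3.1]{CT-large}, who work under the hypothesis
$G' = Z(G)$, which $\Gp$ does not satisfy.

The main result, Theorem~\ref{thm:main}, is proved in
Section~\ref{sec:Tgp}. In Section~\ref{sec:examples} we obtain the
minimality of $\Gp$, and the other examples of~\cite{Car18}.

\section{Preliminaries}
\label{sec:prelim}

All groups are finite, and $p$ is an odd prime. Maps act on the right.
We write $g^{h} = h^{-1} g h$ and $[g, h] = g^{-1} g^{h}$, and
$\iota(h)$ for the automorphism $g \mapsto g^{h}$. The stabilizer of
$1$ in $\Hol(G)$ is $\Aut(G)$, and $\rho(g)^{\alpha} = \rho(g^{\alpha})$
for $\alpha \in \Aut(G)$. In a group of class two, commutators are
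bilinear, and
\begin{equation}\label{eq:class-two}
  (g h)^{n} = g^{n} h^{n} [h, g]^{\binom{n}{2}}.
\end{equation}

The conjugates of $\rho(G)$ under $\NHol(G)$ are normal regular
subgroups of $\Hol(G)$, and their number is the index of $\Hol(G)$ in
$\NHol(G)$. Therefore
\begin{equation}\label{eq:bound}
  \text{$\Hol(G)$ has at least $\Size{T(G)}$ normal regular subgroups.}
\end{equation}

\begin{lemma}\label{lemma:count}
  Let $y \in G$ be an element whose images under $\Aut(G)$ generate
  $G$. Let $N$ be a normal regular subgroup of $\Hol(G)$, and let
  $\nu = \gamma \rho(y)$, with $\gamma \in \Aut(G)$, be the element of
  $N$ that takes $1$ to $y$. Then
  \begin{enumerate}
  \item $N$ is the normal closure of $\nu$ in $\Hol(G)$, and
  \item $\gamma$ commutes with all automorphisms that fix $y$.
  \end{enumerate}
  In particular, $\gamma$ determines $N$, so $\Size{T(G)}$ is at most
  the number of $\gamma$ that occur.
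\end{lemma}

\begin{proof}
  Let $M \le N$ be the normal closure of $\nu$, and $B$ the orbit of
  $1$ under $M$. As $\Hol(G)$ permutes the orbits of $M$, any element
  of $\Hol(G)$ that takes $1$ into $B$ leaves $B$ invariant. This
  applies to $\rho(b)$ for $b \in B$, and to all automorphisms. Thus
  $B$ is a characteristic subgroup containing $y$, so $B = G$. Hence
  $M$ is a transitive subgroup of the regular group $N$, and $M = N$.

  If $\alpha \in \Aut(G)$ fixes $y$, then
  $\nu^{\alpha} = \gamma^{\alpha} \rho(y)$ is an element of $N$ taking
  $1$ to $y$. So it equals $\nu$, and $\gamma^{\alpha} = \gamma$.
\end{proof}

\section{Power Maps and Quadratic Maps}
\label{sec:maps}

Suppose $\theta \in S(G)$ commutes with $\Aut(G)$, and for each
$h \in G$ there is $\alpha_{h} \in \Aut(G)$ with
\begin{equation}\label{eq:criterion}
  (g h)^{\theta} = g^{\theta \alpha_{h}} \, h^{\theta}
  \qquad\text{for all $g \in G$.}
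\end{equation}
This says that $\rho(h)^{\theta} = \alpha_{h} \rho(h^{\theta})$, and so
$\theta \in \NHol(G)$. We apply this twice.

\begin{lemma}\label{lemma:power}
  Let $G$ be a $p$-group of class two, and $p^{r} = \exp(G/Z(G))$. For
  $d$ prime to $p$, the map $\pi_{d} : g \mapsto g^{d}$ lies in
  $\NHol(G)$, and it lies in $\Hol(G)$ if and only if
  $d \equiv 1 \pmod{p^{r}}$.

  Thus $T(G)$ has a cyclic subgroup of order $(p - 1) p^{r - 1}$.
\end{lemma}

\begin{proof}
  Clearly $\pi_{d}$ is a permutation commuting with $\Aut(G)$. Changing
  $d$ modulo $\Size{G}$, we may take it positive and odd.
  Then~\eqref{eq:class-two} is~\eqref{eq:criterion} with
  $\alpha_{h} = \iota(h^{(1 - d)/2})$. Since $\pi_{d}$ fixes $1$, it
  lies in $\Hol(G)$ precisely when it is an automorphism, that is, when
  $h^{(1 - d)/2}$ is central for all $h$.
\end{proof}

\begin{lemma}\label{lemma:quadratic}
  Let $W \le Z(G)$. Let $\Delta : G \times G \to W$ be a homomorphism
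  in each variable, which is trivial when either variable lies in $W$,
  and satisfies
  $\Delta(g^{\alpha}, h^{\alpha}) = \Delta(g, h)^{\alpha}$ for all
  $\alpha \in \Aut(G)$.

  Then $\psi_{\Delta} : g \mapsto g \Delta(g, g)$ lies in $\NHol(G)$.
\end{lemma}

\begin{proof}
  A map $g \mapsto g f(g)$, where $f : G \to W$ is constant on the
  cosets of $W$, has the inverse $g \mapsto g f(g)^{-1}$. So
  $\psi_{\Delta}$ is a permutation, and
  $\alpha_{h} : g \mapsto g \Delta(g, h) \Delta(h, g)$ is an
  automorphism. By hypothesis $\psi_{\Delta}$ commutes with $\Aut(G)$,
  and expanding $\Delta(g h, g h)$ gives~\eqref{eq:criterion}.
\end{proof}

\section{The Group $T(\Gp)$}
\label{sec:Tgp}

In this section $G = \Gp$. This is the semidirect product of $\Span{x}$
by $\Span{y}$, both of order $p^{2}$, with $x^{y} = x^{1 + p}$. The
subgroup $W = \Span{x^{p}, y^{p}}$ is central, and
$G' = \Span{x^{p}}$. By~\eqref{eq:class-two}, $g \mapsto g^{p}$ is a
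homomorphism onto $W$. Hence $W = \Frat(G)$, $G$ has exponent $p^{2}$,
and $G/Z(G)$ has exponent $p$.

Two elements $u = x^{a} y^{b}$ and $v = x^{i} y^{j}$ generate $G$ when
$a j - b i$ is prime to $p$, and only then. The relation
$[u, v] = u^{p}$ reads $x^{p (a j - b i)} = x^{p a} y^{p b}$. It follows
that the automorphisms of $G$ are given by
\begin{equation}\label{eq:aut}
  x \mapsto x^{a} y^{b},
  \quad
  y \mapsto x^{i} y^{j},
  \qquad\text{where }
  a \not\equiv 0,\ b \equiv 0,\ j \equiv 1 \pmod{p}.
\end{equation}
In particular, the homomorphism
\begin{equation*}
  \ell : G \to \F_{p},
  \qquad
  \ell(x) = 0, \quad \ell(y) = 1,
\end{equation*}
satisfies $\ell(g^{\alpha}) = \ell(g)$ for all $\alpha \in \Aut(G)$.

For $d$ prime to $p$ and $k \in \F_{p}$, define
\begin{equation*}
  \eta_{d, k} : g \mapsto g^{d (1 + p k \ell(g))}.
\end{equation*}
We view $\AGL(1, p)$ as the group of matrices
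$\left[\begin{smallmatrix} d & k \\ 0 & 1 \end{smallmatrix}\right]$,
with $d \in \F_{p}^{*}$ and $k \in \F_{p}$.

\begin{theorem}\label{thm:main}
  For every odd prime $p$, the map
  \begin{equation*}
    \AGL(1, p) \to T(\Gp),
    \qquad
    \begin{bmatrix} d & k \\ 0 & 1 \end{bmatrix}
    \mapsto
    \eta_{d, k} \Hol(\Gp)
  \end{equation*}
  is an isomorphism. In particular, $T(\Gp)$ has order $p (p - 1)$.
\end{theorem}

\begin{proof}
  \emph{The map is a homomorphism.} Lemma~\ref{lemma:quadratic} applies
  to $\Delta(g, h) = g^{p k \ell(h)}$, and shows that
  $\eta_{1, k} \in \NHol(G)$. By Lemma~\ref{lemma:power},
  $\eta_{d, k} = \eta_{1, k} \pi_{d}$ lies in $\NHol(G)$ too, and its
  class in $T(G)$ depends on $d$ only modulo $p$. As $\eta_{d, k}$
  multiplies $\ell$ by $d$, the product $\eta_{d, k} \eta_{e, m}$
  raises $g$ to the power
  \begin{equation*}
    d (1 + p k \ell(g)) \cdot e (1 + p m d \ell(g))
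    \equiv
    d e (1 + p (k + d m) \ell(g))
    \pmod{p^{2}}.
  \end{equation*}
  Thus
  \begin{equation}\label{eq:law}
    \eta_{d, k} \, \eta_{e, m} = \eta_{d e, \, k + d m},
  \end{equation}
  which is the rule for multiplying the matrices.

  \emph{It is injective.} If $\eta_{d, k} \in \Hol(G)$, then it is an
  automorphism, as it fixes $1$. So it preserves $\ell$, and we may
  take $d = 1$. Now $\eta_{1, k}$ takes $y$ to $y^{1 + p k}$ and
  $y^{-1}$ to $y^{-1 + p k}$. Hence $y^{2 p k} = 1$, and $k = 0$.

  \emph{It is surjective.} By~\eqref{eq:aut}, $x y$ is an image of $y$
  under an automorphism, so Lemma~\ref{lemma:count} applies to $y$. An
  automorphism $\gamma$ as in that lemma commutes with the two
  automorphisms fixing $y$ given by
  \begin{equation*}
    \sigma : x \mapsto x^{-1},
    \qquad
    \tau : x \mapsto x y^{p}.
  \end{equation*}
  Write $\gamma$ as in~\eqref{eq:aut}, and note that $y^{b}$ is
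  central. Evaluating $\gamma \sigma = \sigma \gamma$ at $y$ and at $x$
  we find
  \begin{equation*}
    x^{-i} y^{j} = x^{i} y^{j},
    \qquad
    x^{-a} y^{b} = x^{-a} y^{-b},
  \end{equation*}
  so that $x^{i} = y^{b} = 1$. Evaluating $\gamma \tau = \tau \gamma$
  at $x$ now gives $x^{a} y^{p a} = x^{a} y^{p j}$. Therefore
  \begin{equation*}
    \gamma : x \mapsto x^{a}, \quad y \mapsto y^{j},
    \qquad\text{with } a \equiv j \equiv 1 \pmod{p}.
  \end{equation*}
  This leaves $p^{2}$ possibilities, and so
  $\Size{T(G)} \le p^{2} < 2 p (p - 1)$. The image of $\AGL(1, p)$ has
  thus index less than $2$ in $T(G)$.
\end{proof}

The involutions of $\AGL(1, p)$ are the matrices with $d = -1$, and
they generate the subgroup given by $d = \pm 1$. Hence we have

\begin{corollary}
  $T(\Gp)$ is not abelian, and not a $2$-group. Its involutions
  generate a subgroup of index $(p - 1)/2$, which is proper for
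  $p > 3$.
\end{corollary}

\begin{remark}
  The elements of $T(\Gp)$ are labelled differently
  in~\cite[Section~4]{Car18}. There $\theta_{d, s}$ conjugates
  $\rho(G)$ to the subgroup for which the $\gamma$ of
  Lemma~\ref{lemma:count} is
  \begin{equation*}
    x \mapsto x^{1 + p t},
    \quad
    y \mapsto y^{1 + p (s + t)},
    \qquad\text{with } t = d^{-1} + s - 1.
  \end{equation*}
  The $\gamma$ for $\eta_{d, k}$ is the product of the two
  automorphisms $\alpha_{h}$ of Section~\ref{sec:maps}, taken at
  $h \in y^{1/d} W$. It has the form above, with
  $t = (2 k + 1 - d)/(2 d)$ and $s + t = 2 k / d$. So $\theta_{d, s}$ is
  the class of $\eta_{d, k}$ for $k = d s + (1 - d)/2$,
  and~\eqref{eq:law} becomes Caranti's formula
  $\theta_{d, s} \theta_{e, u} \equiv \theta_{d e, \, s e^{-1} + u}$.
\end{remark}

\section{Further Examples}
\label{sec:examples}

We first show that $\Gp$ is a smallest example, and then indicate how
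Section~\ref{sec:maps} produces large groups $T(G)$.

\subsection{Small $T(G)$}

The first part of the next result is due to Miller~\cite{Miller}, and
the other two are~\cite[Proposition~5.1 and Theorem~5.2]{Car18}.

\begin{proposition}\label{prop:small}
  \leavevmode
  \begin{enumerate}
  \item If $G$ is abelian of odd order, then $T(G)$ is trivial.
  \item If
    $G = \Span{ x, y : x^{p^{2}} = y^{p} = 1,\ [x, y] = x^{p} }$, then
    $T(G)$ is cyclic of order $p - 1$.
  \item If $G$ is free of class two and exponent $p$ on $n \ge 2$
    generators, then $T(G)$ is cyclic of order $p - 1$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  (1) Inversion is an element $\sigma$ of the centre of $\Aut(G)$. A
  normal regular subgroup of $\Hol(G)$ contains, for each $h \in G$, an
  element $\nu = \gamma \rho(h)$, and hence also
  $\nu^{-1} \nu^{\sigma} = \rho(h^{-2})$. So it is $\rho(G)$,
  and~\eqref{eq:bound} applies.

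  In the other two cases $T(G)$ has a cyclic subgroup of order $p - 1$,
  by Lemma~\ref{lemma:power}. As $p < 2 (p - 1)$, it suffices to show
  that there are at most $p$ choices for $\gamma$ in
  Lemma~\ref{lemma:count}.

  (2) Checking the relations as for~\eqref{eq:aut}, we find that the
  automorphisms are $x \mapsto x^{a} y^{b}$, $y \mapsto x^{p c} y$,
  with $a$ prime to $p$. We may thus apply Lemma~\ref{lemma:count} to
  the element $x$, and write $\nu = \gamma \rho(x)$. As $\gamma$
  commutes with $\iota(x)$, we have $x^{\gamma} \in x Z(G)$, that is,
  $x^{\gamma} = x^{a}$ with $a \equiv 1 \pmod{p}$. Let $\sigma$ be the
  automorphism that inverts $x$ and fixes $y$. The elements
  \begin{equation*}
    \nu^{\sigma} = \gamma^{\sigma} \rho(x^{-1})
    \quad\text{and}\quad
    \rho(x) \nu^{-1} \rho(x)^{-1} = \gamma^{-1} \rho(x^{-1})
  \end{equation*}
  of $N$ agree on $1$, so $\gamma^{\sigma} = \gamma^{-1}$. Restricting
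  to $\Span{x}$ we get $a^{2} \equiv 1 \pmod{p^{2}}$, whence
  $x^{\gamma} = x$. Only $c \in \F_{p}$ remains to be chosen.

  (3) Let $x_{1}, \dots, x_{n}$ be free generators, and apply
  Lemma~\ref{lemma:count} to $x_{1}$. Elements of $G$ have the normal
  form $\prod_{i} x_{i}^{a_{i}} \prod_{i > j} [x_{i}, x_{j}]^{a_{i j}}$,
  with exponents in $\F_{p}$. The automorphism $\sigma_{i}$ that
  inverts $x_{i}$ and fixes the other generators changes the sign of
  exactly those exponents that have $i$ as a subscript.

  Since $\gamma$ commutes with $\sigma_{2}, \dots, \sigma_{n}$, the
  element $x_{1}^{\gamma}$ is fixed by all of them, while
  $x_{2}^{\gamma}$ is inverted by $\sigma_{2}$ and fixed by the others.
  Hence
  \begin{equation*}
    x_{1}^{\gamma} = x_{1}^{a},
    \qquad
    x_{2}^{\gamma} = x_{2}^{b} [x_{2}, x_{1}]^{c}.
  \end{equation*}
  Commuting with $\iota(x_{1})$ forces $a = 1$. Commuting with the
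  automorphism that takes $x_{2}$ to $x_{1} x_{2}$ and fixes the other
  generators gives $x_{1} x_{2}^{b} \equiv x_{1}^{b} x_{2}^{b}$ modulo
  $G'$, so $b = 1$. Finally, $\gamma$ commutes with the permutations of
  $x_{2}, \dots, x_{n}$. Therefore
  $x_{i}^{\gamma} = x_{i} [x_{i}, x_{1}]^{c}$ for all $i$, and $\gamma$
  is determined by $c \in \F_{p}$.
\end{proof}

The two non-abelian groups of order $p^{3}$ are the group in~(2) and
the group in~(3) for $n = 2$. So we have

\begin{corollary}
  $T(G)$ is cyclic for every $p$-group $G$ of order less than $p^{4}$.
  Hence $\Gp$ has the least order among the $p$-groups $G$ for which
  $T(G)$ is non-abelian.
\end{corollary}

\subsection{Large $T(G)$}

For each $n \ge 4$ there is a $p$-group $G$ in which
$W = G' = Z(G) = \Frat(G)$ is elementary abelian of order
$p^{\binom{n}{2}}$, the quotient $V = G/W$ has order $p^{n}$, and all
automorphisms act trivially on $V$; see~\cite{Car16}. The following
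is~\cite[Theorem~5.5]{Car18}. We include it for completeness, with what
is essentially the argument of~\cite{CT-large}.

\begin{proposition}
  For such a group $G$, the group $T(G)$ contains the semidirect
  product of an $\F_{p}$-vector space of dimension
  $\binom{n}{2} \binom{n + 1}{2}$ by $\F_{p}^{*}$, acting by scalars.
\end{proposition}

\begin{proof}
  Automorphisms act trivially on $V$, and hence on $W = G'$. So
  Lemma~\ref{lemma:quadratic} applies to all symmetric bilinear maps
  $\Delta : V \times V \to W$, and these form a vector space of the
  stated dimension. Writing this space additively, we have
  \begin{equation*}
    \psi_{\Delta} \psi_{\Delta'} = \psi_{\Delta + \Delta'},
    \qquad
    \pi_{d} \, \psi_{\Delta} \, \pi_{d}^{-1} = \psi_{d \Delta}.
  \end{equation*}
  With Lemma~\ref{lemma:power}, this gives a homomorphism from the
  semidirect product to $T(G)$. If $\psi_{\Delta} \pi_{d}$ is an
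  automorphism, its action on $V$ shows that $d \equiv 1 \pmod{p}$.
  Then $\psi_{\Delta}$ is an automorphism, and
  $1 = g^{\psi_{\Delta}} (g^{-1})^{\psi_{\Delta}} = \Delta(g, g)^{2}$
  for all $g$. As $\Delta$ is symmetric and $p$ is odd, $\Delta$ is
  trivial. So the homomorphism is injective.
\end{proof}

\end{document}
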